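# Positive matrices and counting simple geodesics

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a once-punctured torus $S$ with a complete hyperbolic metric of finite area, and write $N_S(L)$ for the number of unoriented simple closed geodesics on $S$ of length at most $L$. For the modular torus, estimating $N_S(L)$ amounts to counting Markoff triples, which was done by Gurwood and by Zagier [Za]. McShane and Rivin [MR1] treated every $S$, with a better error term. Mirzakhani [Mi] later found the leading term for all hyperbolic surfaces of finite area, and Risager [Ri] has recently improved the error term for the modular torus.

This note gives a short proof of the theorem of McShane and Rivin.

**Theorem.** *There is a constant $c_S>0$, depending on the hyperbolic metric, such that*
$$N_S(L)=c_SL^2+O(L\log L)\qquad\text{as }L\to\infty .$$

As in [MR1], the theorem reduces to a routine lattice point count once the length of simple geodesics is known to extend to a norm on $H_1(S,\mathbb R)$. The work lies in producing the norm. In [MR1] it takes four steps:

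- shortest multicurves exist, by a compactness argument;
- cutting and pasting them gives the triangle inequality;
- the resulting function extends by continuity to real homology;
- the extension is nondegenerate, by a quasi-isometry argument using cusp neighborhoods and primitive words.

McShane [Mc] gives a condensed account, which still rests on shortest multicurves. Fock [Fo] also obtained the convexity geometrically. Hines [Hi] and O'Sullivan [OS] obtain it by analyzing the trace recursion on the Farey tree.

Here one observation replaces all four steps, and no induction on the Farey tree is needed: *the largest eigenvalue of a product of nonnegative matrices is at least the product of their upper left entries, and likewise of their lower right entries.* For each simple geodesic, this yields an explicit norm that is a lower bound for the lengths of all simple geodesics and is exact for the chosen one. The supremum of these norms is the norm we want.

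Section 1 recalls the topology, Section 2 proves the lower bound, and Section 3 takes the supremum and counts.

**Note.** Section 1 and the lattice point count are classical, and are included for completeness. Coding simple geodesics by words in positive matrices goes back to Cohn [Co]; see also Series [Se]. Traces of words with prescribed numbers of each letter were compared by Jørgensen and Smith [JS]. The closest work to Section 2 is that of Gaster [Ga] and of Doan, Li and Nguyen [DLN]. Starting from the McShane–Rivin norm, they compute the corners of its unit ball, and the linear forms used below describe those corners. What I have not found elsewhere is the direct proof that these forms bound length from below, and the resulting construction of the norm.

## 1. Simple geodesics come from straight lines

Identify $S$ topologically with $T\setminus\{0\}$, where $T=\mathbb R^2/\mathbb Z^2$, so that $H_1(S,\mathbb Z)=\mathbb Z^2$. We use two textbook facts.

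**Fact 1.1** ([FM, Chapter 1]). *Write $S=\mathbb H^2/\Gamma$, with $\pi_1(S)\cong\Gamma\subset PSL_2(\mathbb R)$. A nontrivial element of $\Gamma$ is parabolic if its loop can be homotoped into the cusp, and is hyperbolic otherwise. Only the free homotopy classes of hyperbolic elements contain closed geodesics, and each contains exactly one. If that geodesic has length $\ell$, the element has eigenvalues $e^{\ell/2}$ and $e^{-\ell/2}$, up to a common sign.*

**Fact 1.2** ([Ro, Section 2.C]). *A simple closed curve in the closed torus $T$ either bounds a disk or is carried to a straight closed curve by an isotopy of $T$.*

**Definition.** Let $w\in\mathbb Z^2$ be *primitive*, that is, with coprime coordinates. A *$w$-line* is a closed curve $t\mapsto x+tw$, $0\le t\le 1$, in $T$ which misses $0$.

The $w$-lines are simple, and they foliate the annulus obtained by deleting the parallel circle through $0$. So they are all freely homotopic in $S$. Their homology class $w$ is nonzero, so they are neither trivial nor homotopic into the cusp. Let $\gamma_w$ be the oriented geodesic homotopic to them, and let $\ell(w)$ be its length. Reversing $\gamma_w$ gives $\gamma_{-w}$.

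**Lemma 1.3.** *The map $w\mapsto\gamma_w$ is a bijection from primitive vectors to oriented simple closed geodesics.*

*Proof.* The lifts of a $w$-line to $\mathbb H^2$ are disjoint, so their pairs of endpoints at infinity are unlinked. The lifts of $\gamma_w$ have the same endpoints, and hence do not cross. Since $w$ is primitive, $\gamma_w$ is not a multiple cover. Thus $\gamma_w$ is simple. Its homology class is $w$, so the map is injective.

Let $g$ be a simple closed geodesic. It is neither trivial nor homotopic into the cusp, so it bounds no disk in $T$. Let $f_t$ be an isotopy of $T$ which starts at the identity and straightens $g$. The translated curves $f_t(g)-f_t(0)$ miss $0$, so they form a homotopy in $S$ from $g$ to some $w$-line. Hence $g=\gamma_w$. ∎

**Lemma 1.4.** *Let $u,v$ be a basis of $\mathbb Z^2$. Then $\pi_1(S)$ has free generators $\alpha,\beta$, whose commutator is a loop around the cusp, with the following property. For coprime $p,q$ with $q\ge0$, the geodesic $\gamma_{pu+qv}$ is represented by a product, in some order, of $|p|$ letters $\alpha^{\operatorname{sign}p}$ and $q$ letters $\beta$.*

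*Proof.* In the coordinates given by $u,v$, the surface $S$ is a unit square with its corners removed and its opposite sides glued. Let $\alpha$ and $\beta$ be the horizontal and vertical loops through the center. These are the usual free generators, and their commutator encircles the puncture.

The word of a closed curve is read from its crossings with the sides. A $(pu+qv)$-line crosses the vertical side $|p|$ times, always in the direction given by the sign of $p$. It crosses the horizontal side $q$ times, always upward. ∎

## 2. Positive matrices bound lengths from below

**Proposition 2.1.** *For each primitive $u$ there is a norm $\|\cdot\|_u$ on $\mathbb R^2$ such that*
$$\|u\|_u=\ell(u),\qquad\text{and}\qquad \|w\|_u\le \ell(w)\quad\text{for every primitive }w .$$

*Proof.* Complete $u$ to a basis $u,v$, and let $A,B\in SL_2(\mathbb R)$ represent the generators $\alpha,\beta$ of Lemma 1.4. After conjugating and choosing the sign of $A$,
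$$A=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad B=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad \lambda=e^{\ell(u)/2}>1 .$$
The commutator is parabolic, so
$$\pm2=\operatorname{tr}\,(ABA^{-1}B^{-1})=2-bc\,(\lambda-\lambda^{-1})^2 .$$
If $bc=0$, then $A$ and $B$ are both upper triangular or both lower triangular. This is impossible, since a free group of rank two is not solvable. So the trace is $-2$, which gives
$$bc>0,\qquad ad=1+bc>1 .$$
If necessary, replace $B$ by $-B$ and conjugate both matrices by $\operatorname{diag}(1,-1)$. This leaves $A$ unchanged and makes $a,b,c,d$ all positive. Define
$$\|xu+yv\|_u=\bigl|\,x\,\ell(u)+y\log(a/d)\,\bigr|+|y|\log(ad).$$
This is a norm, because $\ell(u)>0$ and $\log(ad)>0$. Clearly $\|u\|_u=\ell(u)$.

Now let $w=pu+qv$ be primitive. Replacing $w$ by $-w$ if necessary, assume $q\ge0$. By Lemma 1.4, $\gamma_w$ is represented by a product $W$ of $|p|$ factors $A^{\operatorname{sign}p}$ and $q$ factors $B$. All these factors have nonnegative entries. So $W$ does too, and each diagonal entry of $W$ is at least the product of the corresponding entries of the factors:
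$$W_{11}\ge\lambda^{p}a^{q},\qquad W_{22}\ge\lambda^{-p}d^{q}.$$
The larger eigenvalue of $W$ is
$$e^{\ell(w)/2}=\frac{W_{11}+W_{22}+\sqrt{(W_{11}-W_{22})^2+4W_{12}W_{21}}}{2}\ \ge\ \max(W_{11},W_{22}).$$
Taking logarithms and using $2\max(X,Y)=|X-Y|+X+Y$, we get
$$\ell(w)\ \ge\ 2\max\bigl(p\log\lambda+q\log a,\ -p\log\lambda+q\log d\bigr)=\|w\|_u .\qquad ∎$$

## 3. The norm and its lattice points

**Corollary 3.1.** *The supremum $\|z\|=\sup_u\|z\|_u$ over primitive $u$ is a norm on $\mathbb R^2$, and $\|w\|=\ell(w)$ for every primitive $w$.*

*Proof.* Let $e_1,e_2$ be the standard basis. By Proposition 2.1,
$$\|z_1e_1+z_2e_2\|_u\le|z_1|\,\ell(e_1)+|z_2|\,\ell(e_2)$$
for every $u$. So the supremum is finite, and a pointwise finite supremum of norms is a norm. For primitive $w$, every term $\|w\|_u$ is at most $\ell(w)$, with equality when $u=w$. ∎

*Proof of the Theorem.* Let $\mathcal B$ be the unit ball of $\|\cdot\|$, and let $V\in(0,\infty)$ be its area. Let $M(t)$ count the nonzero vectors of $\mathbb Z^2$ in $t\mathcal B$, and let $P(t)$ count the primitive ones. By Lemma 1.3 and Corollary 3.1,
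$$N_S(L)=\tfrac12P(L).$$

Let $m>0$ be the least norm of a nonzero lattice vector, and let $r$ be the maximum of the norm on $[-\frac12,\frac12]^2$. For $t\ge r$, the union of the unit squares centered at the lattice points of $t\mathcal B$ contains $(t-r)\mathcal B$ and lies in $(t+r)\mathcal B$. Comparing areas gives
$$M(t)=Vt^2+O(t)\qquad\text{for }t\ge m,$$
while $M(t)=0$ for $t<m$.

Each nonzero lattice vector is a positive integer multiple of a unique primitive one, so $M(t)=\sum_{k\ge1}P(t/k)$. By Möbius inversion,
$$P(L)=\sum_{k\le L/m}\mu(k)\,M(L/k)=VL^2\sum_{k\le L/m}\frac{\mu(k)}{k^2}+O\Bigl(L\sum_{k\le L/m}\frac1k\Bigr).$$
The first sum on the right is $6/\pi^2+O(1/L)$, and the second is $O(\log L)$. Therefore
$$N_S(L)=\frac{3V}{\pi^2}\,L^2+O(L\log L).\qquad ∎$$

## 4. Further remarks

The norm of Corollary 3.1 agrees with that of [MR1] on primitive vectors, so the two are equal.

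The bound of Proposition 2.1 is sharp to first order at $u$. Indeed, $\operatorname{tr}(A^nB)=a\lambda^n+d\lambda^{-n}$, so
$$\ell(nu+v)-\|nu+v\|_u\to0\qquad\text{as }n\to\pm\infty .$$
The unit ball of $\|\cdot\|_u$ is thus a parallelogram containing $\mathcal B$, whose two sides at the vertex $u/\ell(u)$ are the one-sided tangents to $\mathcal B$ there. This recovers the corners of $\mathcal B$ in rational directions, announced in [MR2] and computed in [Ga] and [DLN].

The cusp entered Section 2 only through the inequality $bc>0$, which says that the axes of $A$ and $B$ cross. The axes also cross on a one-holed torus with geodesic boundary, so the same argument counts the simple closed geodesics in the interior of such a surface.

## References

[Co] H. Cohn, *Approach to Markoff's minimal forms through modular functions*, Ann. of Math. 61 (1955), 1–12.

[DLN] N. M. Doan, X. Li and V. Nguyen, *Stable-norm boundary geometry on once-punctured tori*, arXiv:2605.14574.

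[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[Fo] V. V. Fock, *Dual Teichmüller spaces*, arXiv:dg-ga/9702018.

[Ga] J. Gaster, *Boundary slopes for the Markov ordering on relatively prime pairs*, arXiv:2107.13499.

[Hi] R. Hines, *An infinite product on the Teichmüller space of the once-punctured torus*, arXiv:2001.05557.

[JS] T. Jørgensen and K. Smith, *On certain semigroups of hyperbolic isometries*, Duke Math. J. 61 (1990), 1–10.

[Mc] G. McShane, *Convexity and Aigner's conjectures*, arXiv:2101.03316.

[MR1] G. McShane and I. Rivin, *A norm on homology of surfaces and counting simple geodesics*, Internat. Math. Res. Notices 1995, no. 2, 61–69; arXiv:math/0005222.

[MR2] G. McShane and I. Rivin, *Simple curves on hyperbolic tori*, C. R. Acad. Sci. Paris Sér. I 320 (1995); arXiv:math/0005220.

[Mi] M. Mirzakhani, *Growth of the number of simple closed geodesics on hyperbolic surfaces*, Ann. of Math. 168 (2008), 97–125.

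[OS] C. O'Sullivan, *Patterns in the Markov numbers and their generalizations*, arXiv:2609.14149.

[Ri] M. S. Risager, *Counting Markov triples and simple geodesics*, arXiv:2610.36069.

[Ro] D. Rolfsen, *Knots and Links*, Publish or Perish, 1976.

[Se] C. Series, *The geometry of Markoff numbers*, Math. Intelligencer 7 (1985), no. 3, 20–29.

[Za] D. Zagier, *On the number of Markoff numbers below a given bound*, Math. Comp. 39 (1982), 709–723.
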